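\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Gr}{\mathcal{G}_{n,p}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Plotkin Bound for All Principal Angles in High-Dimensional Grassmann Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ball volumes give the Gilbert--Varshamov bound on Grassmannian codes. We prove a matching converse at zero rate that holds for all principal angles at once. For every $\varepsilon>0$ there is a constant $K$ such that, for large $n$, any $e^{Kn}$ subspaces of equal dimension in $\mathbb{R}^n$ or $\mathbb{C}^n$ include two whose principal angles each exceed the corresponding typical angle of a random pair by at most $\varepsilon$. The exponential threshold is necessary. For subspace dimension proportional to $n$, this determines the asymptotically optimal minimum distance of $N$ codewords throughout the range $n\ll\log N\ll n^2$, for every distance that is monotone and continuous in the distribution of the angles. For half-dimensional subspaces, the optimal squared geodesic distance per angle drops from $\pi^2/8$ to $\pi^2/12$ as $\log N$ passes the order $n$. An Elias-type bound in terms of ball volumes follows at positive rates.
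\end{abstract}

\section{Introduction}

The $p$-dimensional subspaces of $\mathbb{R}^n$ or $\mathbb{C}^n$ form a Grassmann manifold, and its finite subsets are called Grassmannian codes~\cite{CHS}. They serve as signal sets for non-coherent multi-antenna channels~\cite{ZT} and as precoding codebooks~\cite{LH}. Two subspaces are separated by $p$ principal angles, and different applications turn these angles into different scalar distances~\cite{LH,DHST}.

The basic question is how far apart $N$ subspaces can be placed. Lower bounds come from ball volumes through the Gilbert--Varshamov argument. These volumes were estimated for fixed $p$ in~\cite{BN02}, by curvature comparison in~\cite{Henkel}, and for small radii in~\cite{DLR}. Pitaval, Wei, Tirkkonen and Corander~\cite{PWTC} let $p$ grow with $n$ and obtained a Gaussian formula for complex chordal balls whose radius is near the distance between two random subspaces. When $p$ is proportional to $n$, balls of a slightly smaller normalized radius have volume $e^{-cn^2}$, so there are codes with $e^{cn^2}$ elements at almost this distance. It is natural to ask whether codes of such a size can do better than a random pair.

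For the chordal distance they cannot, by the Rankin bound of~\cite{CHS}. That bound uses a spherical embedding, and the stronger bounds of~\cite{BN06,Bachoc,BBL,PWTH} also concern the chordal distance. They do not settle the question for other distances. For example, take $p=n/2$ and the geodesic distance $d_g$. A random pair has $d_g^2/p\to\pi^2/12$, whereas the Rankin bound allows $\pi^2/8$. Exponentially many coordinate subspaces do come close to $\pi^2/8$, so averaging the distance over a code cannot close this gap. The Hamming bound allows $e^{cn^2}$ codewords at both values.

This paper answers the question for all the angles simultaneously. Theorem~\ref{thm:main} states that every code with $e^{Kn}$ elements contains a pair that is, angle by angle, at least as close as a typical random pair, up to an arbitrarily small error. The result holds over both fields. It shows that the Gilbert--Varshamov argument finds the exact distance at which the rate $n^{-2}\log N$ vanishes. The nearest analogue that we know is the generalized Plotkin bound for finite alphabets~\cite{WBBJ}. There the answer is an optimization over completely positive couplings that depends on the channel. Here a single distribution is extremal for every distance.

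The proof reweights the code so that two independent codewords behave like operators that are free with amalgamation over the matrix algebra. Their angles are then described by a subordination equation of the kind developed in~\cite{BMS,BSTV}. The central step is a sign inequality for the solution of this equation. A maximum principle converts the inequality into a comparison with the random pair. Freeness without unitary invariance was established for Gaussian matrices in~\cite{BBvH}, and removing correlations at a small cost in entropy is the theme of~\cite{Austin,Eldan}. We borrow these ideas, but prove all the versions that we need.

Section~II gives the definitions and the main theorem. Section~III contains the finite-dimensional identities and the sign inequality. Section~IV carries out the passage to the limit and proves the theorem. Packing bounds are derived in Section~V, and Section~VI concludes.

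\section{Preliminaries}

\subsection{Grassmann Manifolds and Principal Angles}

Let $\Gr$ be the real or the complex Grassmann manifold, with invariant probability measure $\mu$. Passing to orthogonal complements, we may assume $1\le p\le n/2$. A subspace is identified with its orthogonal projector. The principal angles between $P,Q\in\Gr$ are
\[
0\le\theta_1(P,Q)\le\dots\le\theta_p(P,Q)\le\pi/2 .
\]
The chordal and geodesic distances are given by $d_c^2=\sum_k\sin^2\theta_k$ and $d_g^2=\sum_k\theta_k^2$. A chordal ball of radius $r$ is denoted by $B(r)$.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\tau=\frac1n\tr$, and $\im M=(M-M^*)/(2\imag)$. Relative entropy and mutual information are $D(\cdot\|\cdot)$ and $\mathsf{I}(\cdot\,;\cdot)$. Logarithms are natural.

The reflections $R=2P-I$ and $R'=2Q-I$ are Hermitian and unitary. The spectrum of $RR'$ consists of the numbers $e^{\pm2\imag\theta_k}$ and $n-2p$ further eigenvalues equal to one. Thus
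\begin{equation}\label{eq:moments}
\tau\big((RR')^j\big)=1-\frac{2p}{n}+\frac2n\sum_{k=1}^p\cos(2j\theta_k),
\qquad \tau(RR')=1-\frac4n\,d_c^2(P,Q).
\end{equation}

\subsection{Angles Between Random Subspaces}

For $0<\alpha\le1/2$ put $a=1-2\alpha$ and
\begin{equation}\label{eq:wachter}
\lambda_\alpha(\mathrm{d}\theta)=\frac{\sqrt{\sin^2\theta-a^2}}{\pi\alpha\sin\theta}\dd\theta,
\qquad \arcsin a\le\theta\le\frac\pi2 .
\end{equation}
If $p/n\to\alpha$, the empirical distribution of the principal angles of two independent uniform subspaces converges weakly in probability to $\lambda_\alpha$~\cite{Wachter,Collins}. Let $\Theta_\alpha:[0,1]\to[\arcsin a,\pi/2]$ be the quantile function of $\lambda_\alpha$. It is jointly continuous in $\alpha$ and its argument. In particular, $\Theta_{1/2}(t)=\pi t/2$.

\subsection{Plotkin Bounds}

For a code $\Cc$, let $\Delta(\Cc)$ be the maximum of $\E\,d_c^2(P,Q)$ over independent, identically distributed $P,Q\in\Cc$. The uniform distribution gives the classical bound
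\begin{equation}\label{eq:plotkin}
\min_{P\ne Q}d_c^2(P,Q)\le\frac{|\Cc|}{|\Cc|-1}\,\Delta(\Cc).
\end{equation}
Our main result controls each angle separately, and retains this bound.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $K$ and $n_0$ with the following property. If $n\ge n_0$ and $1\le p\le n/2$, every code $\Cc\subset\Gr$ with $|\Cc|\ge e^{Kn}$ contains distinct $P,Q$ such that
\begin{equation}\label{eq:main}
\theta_k(P,Q)\le\Theta_{p/n}(k/p)+\varepsilon\qquad\text{for all }k=1,\dots,p,
\end{equation}
and $d_c^2(P,Q)\le\Delta(\Cc)+\varepsilon p$.
\end{theorem}

Complexification preserves principal angles, so it suffices to prove the complex case. In Sections~III and~IV a code is viewed as a set of reflections.

\section{Exact Matrix Formulations}

In this section $R$ is a random Hermitian unitary $n\times n$ matrix with an arbitrary finitely supported law $\nu$. We attach to $\nu$ a holomorphic function $m_\nu$ on the unit disc.

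\subsection{Fixed-Point Equation}

For a matrix $\omega$ with $\|\omega\|<1$, set
\[
V=(I-\omega R)^{-1},\qquad X=RV=(R-\omega)^{-1},
\]
so that $V=I+\omega X$. Since $V+V^*-I=V^*(I-R\omega^*\omega R)V\ge0$, the matrix $G=\E V$ is invertible. Define
\[
H(\omega)=(\E X)G^{-1},\qquad Y=X-\E X .
\]
Then $G=(I-\omega H)^{-1}$, $X=HG+Y$ and $V=G+\omega Y$. Taking expectations in the identities $X^*X=V^*V$ and $\im(V^*X)=0$ gives
\begin{align}
\E\,Y^*(I-\omega^*\omega)Y&=G^*(I-H^*H)G,\label{eq:id1}\\
\E\,Y^*(\im\omega)Y&=G^*(\im H)G.\label{eq:id2}
\end{align}
By~\eqref{eq:id1}, $\|H(\omega)\|\le1$.

For $|\zeta|<1$, the map $\omega\mapsto\zeta H(\omega)$ is holomorphic and sends the open unit ball into the closed ball of radius $|\zeta|$. By the Earle--Hamilton theorem (Appendix~\ref{app:tools}), its iterates starting at zero converge to a fixed point $\omega(\zeta)$. The iterates are bounded and holomorphic in $\zeta$, and hence so is their limit. From now on $\omega$ denotes this fixed point and $h=H(\omega)$. Thus
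\[
\omega=\zeta h,\qquad \|h\|\le1,\qquad G=(I-\zeta h^2)^{-1},
\]
and $h,\omega,G$ commute. It follows that $XR=I+X\omega=G+Y\omega$, so $XX^*=(XR)(XR)^*$ gives a third identity,
\begin{equation}\label{eq:id3}
\E\,Y(I-\omega\omega^*)Y^*=G(I-hh^*)G^* .
\end{equation}
We define
\begin{equation}\label{eq:defs}
m_\nu(\zeta)=\tau(G),\qquad Z=G^{-1}Y=(R-h)(I-\zeta hR)^{-1}.
\end{equation}
The last expression follows from $G^{-1}Y=(I-h\omega)X-h=(I-hR)X$. Note that $\E Z=0$ and $|m_\nu(\zeta)|\le(1-|\zeta|)^{-1}$.

\subsection{Resolvent of a Pair}

Let $R,R'$ be any two Hermitian unitaries, and let $Z,Z'$ be the corresponding values of~\eqref{eq:defs}. Since $(I-R\omega)X=R$, we have $(I-R\omega)GZ=(R-h)G$. Therefore
\begin{align*}
(I-R\omega)\,G\,(I-\zeta ZZ')\,(I-\omega R')
&=(I-R\omega)G(I-\omega R')-\zeta(R-h)G(R'-h)\\
&=I-\zeta RR'.
\end{align*}
Near $\zeta=0$, apply $\frac1n\log\det$ to both sides and then $-\zeta\frac{\mathrm{d}}{\mathrm{d}\zeta}$. With a dot denoting the derivative in $\zeta$,
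\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}\zeta}\,\frac1n\log\det(I-\omega R)&=-\tau\big(\dot\omega(hG+GZ)\big),\\
\frac{\mathrm{d}}{\mathrm{d}\zeta}\,\frac1n\log\det G&=\tau(2\dot\omega hG-h^2G).
\end{align*}
The terms $\tau(\dot\omega hG)$ cancel, and $\zeta h^2G=G-I$. We arrive at
\begin{equation}\label{eq:resolvent}
\sum_{j\ge0}\zeta^j\tau\big((RR')^j\big)-m_\nu(\zeta)
=\zeta\,\tau\big(\dot\omega G(Z+Z')\big)
+\zeta\frac{\mathrm{d}}{\mathrm{d}\zeta}\sum_{k\ge1}\frac{\zeta^k}{k}\,\tau\big((ZZ')^k\big).
\end{equation}
Section~IV shows that the right side is negligible for a suitable $\nu$ on any large code.

\subsection{Sign Inequality}

\begin{lemma}\label{lem:sign}
For every $\nu$, we have $\im m_\nu(\zeta)\ge0$ whenever $|\zeta|<1$ and $\im\zeta>0$.
\end{lemma}

\begin{IEEEproof}
Write $\zeta=\rho e^{\imag\phi}$ with $0<\phi<\pi$. The matrices $A=I-\omega^*\omega$ and $\tilde A=I-\omega\omega^*$ are positive definite and satisfy
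\begin{equation}\label{eq:order}
I-h^*h\le A,\qquad I-hh^*\le\tilde A,\qquad hA^{-1}=\tilde A^{-1}h .
\end{equation}
For Hermitian $T$, let
\[
\Qc(T)=\tau\big(TA^{-1}T\,G\tilde AG^*\big)\ge0 .
\]
Put $M=G^{-1}A^{-1}(\im h)G$ and $W=A^{-1}(\im\omega)Y-YM$. We expand the inequality $\E\,\tau(W^*AW\tilde A)\ge0$ into three parts. By~\eqref{eq:id3} and~\eqref{eq:order}, the first square is
\[
\tau\big((\im\omega)A^{-1}(\im\omega)\,G(I-hh^*)G^*\big)\le\Qc(\im\omega).
\]
By~\eqref{eq:id2}, the cross terms equal
\[
-2\re\tau\big(M^*G^*(\im h)G\tilde A\big)=-2\Qc(\im h).
\]
By~\eqref{eq:id1} and~\eqref{eq:order}, the second square is
\[
\tau\big(M^*G^*(I-h^*h)GM\tilde A\big)\le\Qc(\im h).
\]
Consequently
\[
\Qc(\im h)\le\Qc(\im\omega)=\rho^2\Qc\big(\im(e^{\imag\phi}h)\big)\le\Qc\big(\im(e^{\imag\phi}h)\big).
\]
Let $s=\tau(hA^{-1}h\,G\tilde AG^*)$. The terms of $\Qc(\im(e^{\imag\phi}h))$ with one factor $h$ and one factor $h^*$ do not depend on $\phi$. Hence
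\[
0\le\Qc\big(\im(e^{\imag\phi}h)\big)-\Qc(\im h)
=\tfrac12\re\big((1-e^{2\imag\phi})s\big)=\sin\phi\;\im(e^{\imag\phi}s),
\]
and so $\im(\zeta s)\ge0$. On the other hand,~\eqref{eq:order} and $\zeta h^2G=G-I$ give
\[
\zeta s=\tau\big(\tilde A^{-1}G\tilde AG^*\big)-\tau(G^*).
\]
The first term is the trace of a product of two positive matrices, so it is real. Thus $\im\tau(G)=\im(\zeta s)\ge0$.
\end{IEEEproof}

\section{Asymptotic Analysis}

\subsection{Alternating Traces}

Call a function $A:\Cc\to\mathbb{C}^{n\times n}$ \emph{$\delta$-opaque} under $\nu$ if
\begin{equation}\label{eq:opaque}
\|\E_{\nu'}A\|_F^2\le\delta\,\big(n+D(\nu'\|\nu)\big)
\end{equation}
for every probability measure $\nu'$ on $\Cc$. For small $\delta$, this says that $O(n)$ nats of information about a codeword do not help to estimate $A$.

\begin{lemma}\label{lem:alt}
Let $A_1,\dots,A_\ell$ be $\delta$-opaque under $\nu$, with values of operator norm at most $1/2$. Let $R,R'$ be independent with law $\nu$, and let $(R_1,R_2,R_3,\dots)=(R,R',R,\dots)$. Then
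\[
\E\,\big|\tau\big(A_\ell(R_\ell)\cdots A_1(R_1)\big)\big|\le3\sqrt{(\ell+1)\delta}+n^{-1/2}.
\]
\end{lemma}

Appendix~\ref{app:alt} proves this lemma.

\subsection{Reweighting a Large Code}

\begin{lemma}\label{lem:tilt}
Let $\sigma$ be a probability measure with full support on $\Cc$, let $F:\Cc\to\mathbb{C}^{n\times n}$ satisfy $\|F\|\le C$, and let $L>0$. There is a probability measure $\nu\le e^{4LC^2n}\sigma$ with full support such that
\[
L\,\|\E_{\nu'}F-\E_\nu F\|_F^2\le D(\nu'\|\nu)\qquad\text{for all }\nu'.
\]
\end{lemma}

\begin{IEEEproof}
Let $\nu$ maximize $L\|\E_\nu F\|_F^2-D(\nu\|\sigma)$, and put $b=\E_\nu F$. With
$\Lambda(\nu')=2L\re\tr(b^*\E_{\nu'}F)-D(\nu'\|\sigma)$, maximality reads
\[
\Lambda(\nu')+L\|\E_{\nu'}F-b\|_F^2\le\Lambda(\nu).
\]
In particular, $\nu$ maximizes $\Lambda$. By the Gibbs variational principle, $\nu$ is proportional to $e^{2L\re\tr(b^*F)}\sigma$ and $\Lambda(\nu)-\Lambda(\nu')=D(\nu'\|\nu)$. Finally, $|\tr(b^*F)|\le C^2n$.
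\end{IEEEproof}

\begin{lemma}\label{lem:pair}
Consider a sequence of codes with $n\to\infty$ and $K=n^{-1}\log|\Cc|\to\infty$, and fix $J\ge1$. There are probability measures $\nu$ on $\Cc$ and distinct $P,Q\in\Cc$, with reflections $R,R'$, such that
\begin{equation}\label{eq:match}
\tau\big((RR')^j\big)-[\zeta^j]\,m_\nu(\zeta)\to0\qquad(0\le j\le J)
\end{equation}
and $d_c^2(P,Q)\le\Delta(\Cc)+o(n)$. Here $[\zeta^j]$ denotes a Taylor coefficient.
\end{lemma}

\begin{IEEEproof}
Constants denoted by $C$ depend only on $J$. Expand $h=\sum_jh_j\zeta^j$ and $Z=\sum_jZ_j\zeta^j$. Cauchy's estimate gives $\|h_j\|\le1$. By~\eqref{eq:defs},
\begin{equation}\label{eq:triangular}
Z_j=F_j(R;h_0,\dots,h_{j-1})-h_j,
\end{equation}
where $F_j$ is a noncommutative polynomial that depends only on $j$, and $F_0=R$. We construct $\nu$ so that its own functions $Z_0,\dots,Z_J$ are $o(1)$-opaque.

Put $L_j=K^{1/(j+2)}$, and let $\nu_{-1}$ be uniform on $\Cc$. For $j=0,\dots,J$ in turn, apply Lemma~\ref{lem:tilt} with $\sigma=\nu_{j-1}$, $L=L_j$ and the function $f_j=F_j(\,\cdot\,;b_0,\dots,b_{j-1})$. Call the resulting measure $\nu_j$, and set $b_j=\E_{\nu_j}f_j$. By induction, all $f_j$ and $b_j$ have operator norm at most $C$.

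Let $\nu=\nu_J$. Then $\nu\le e^{CL_{j+1}n}\nu_j$ for $-1\le j\le J$. Hence, for every $\nu'$ and $0\le j\le J$,
\[
\|\E_{\nu'}f_j-b_j\|_F^2\le\frac{D(\nu'\|\nu_j)}{L_j}\le\frac{D(\nu'\|\nu)+CL_{j+1}n}{L_j}.
\]
Since $L_j\to\infty$ and $L_{j+1}/L_j\to0$, the function $f_j-b_j$ is $o(1)$-opaque under $\nu$. In particular, $\|\E_\nu f_j-b_j\|_F=o(\sqrt n)$.

Now let $h$ and $Z$ be those of $\nu$. As $\E Z=0$, equation~\eqref{eq:triangular} gives $h_j=\E_\nu F_j(R;h_0,\dots,h_{j-1})$. On matrices of bounded operator norm, a fixed polynomial is Lipschitz in the Frobenius norm, with a constant independent of $n$. Induction on $j$ therefore gives $\|h_j-b_j\|_F=o(\sqrt n)$. It follows that $\|Z_j-(f_j-b_j)\|_F=o(\sqrt n)$ uniformly on $\Cc$. Thus each $Z_j$ is $o(1)$-opaque and has operator norm at most $C$. The same is true of $MZ_j$ for any deterministic $M$ of bounded operator norm.

Draw $R,R'$ independently from $\nu$. For $j\le J$, the coefficient of $\zeta^j$ on the right side of~\eqref{eq:resolvent} is a fixed finite linear combination of terms of the forms
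\[
\tau\big(MZ_i(R)\big),\qquad\tau\big(MZ_i(R')\big),\qquad
\tau\big(Z_{i_1}(R)Z_{i_2}(R')\cdots Z_{i_{2k}}(R')\big),
\]
where $M$ is a coefficient of $\dot\omega G$ and all indices are at most $J$. After rescaling the factors by a constant, Lemma~\ref{lem:alt} shows that each term tends to zero in $L^1$. Also
\[
\Pr(R=R')\le\max\nu\le e^{C\sqrt K\,n-Kn}\to0 .
\]
So some distinct pair satisfies~\eqref{eq:match}. Finally, $[\zeta]\,m_\nu=\tau(h_0^2)=\E\,\tau(RR')$. By~\eqref{eq:moments}, the case $j=1$ of~\eqref{eq:match} gives the bound on $d_c^2$.
\end{IEEEproof}

\subsection{Comparison with the Random Pair}

Fix $0<\alpha\le1/2$ and $a=1-2\alpha$. In view of~\eqref{eq:moments}, the generating function associated with a probability measure $\lambda$ on $[0,\pi/2]$ is
\[
M_\lambda(\zeta)=\frac{a}{1-\zeta}+\alpha\int\Big(\frac1{1-\zeta e^{2\imag\theta}}+\frac1{1-\zeta e^{-2\imag\theta}}\Big)\lambda(\mathrm{d}\theta).
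\]
For the law~\eqref{eq:wachter},
\begin{equation}\label{eq:free}
2M_{\lambda_\alpha}(\zeta)-1=\sqrt{1+\frac{4a^2\zeta}{(1-\zeta)^2}} .
\end{equation}
Indeed, the radicand omits $(-\infty,0]$ on the disc, so the right side has positive real part, and it equals one at zero. At $\zeta=e^{2\imag\theta}\ne1$ the radicand is $1-a^2/\sin^2\theta$, and $(1-\zeta)$ times the right side tends to $2a$ as $\zeta\uparrow1$. The two sides therefore have the same Herglotz measure.

\begin{lemma}\label{lem:compare}
If $\im M_\lambda\ge0$ on the upper half-disc, then $\lambda([0,\theta])\ge\lambda_\alpha([0,\theta])$ for all $\theta$.
\end{lemma}

\begin{IEEEproof}
Write $M_\lambda=\sum_jc_j\zeta^j$ and define
\[
u(\rho,\phi)=\int_0^\rho\im M_\lambda(se^{\imag\phi})\frac{\dd s}{s}=\sum_{j\ge1}\frac{c_j}{j}\rho^j\sin j\phi .
\]
By the expansion $\sum_{j\ge1}j^{-1}\sin j\phi=(\pi-\phi)/2$ on $(0,2\pi)$, this is the Poisson integral of the odd function given on $(0,\pi)$ by
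\[
U(\phi)=\frac{\pi a-\phi}{2}+\frac{\pi\alpha}{2}\Big(\lambda\big([0,\phi/2)\big)+\lambda\big([0,\phi/2]\big)\Big).
\]
Moreover $u(\rho,\phi)\to U(\phi)$ as $\rho\uparrow1$ at every $\phi\in(0,\pi)$. Define $u_0$ and $U_0$ in the same way from $\lambda_\alpha$. It suffices to prove $U\ge U_0$ on $(0,\pi)$.

By hypothesis, $u$ is nondecreasing in $\rho$. Hence $U=\sup_\rho u(\rho,\cdot)$ is nonnegative and lower semicontinuous. If $a=0$, then $U_0=0$ and we are done. Otherwise let $\phi_0=2\arcsin a$. On $(0,\phi_0]$ we have $U\ge U_0$, because $\lambda_\alpha$ has no mass on $[0,\phi_0/2]$. The function $U_0$ is continuous and tends to zero at $\pi$. So if the claim fails, $U-U_0$ attains a negative minimum $-c$ at some $\phi_1\in(\phi_0,\pi)$.

The Poisson kernel for odd functions is nonnegative on $(0,\pi)$. Comparison with the odd function equal to $-c$ on $(0,\pi)$ gives, for some $c'>0$ and all $\rho$ near one,
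\[
(u-u_0)(\rho,\phi_1)\ge-\frac{2c}{\pi}\arctan\frac{2\rho\sin\phi_1}{1-\rho^2}\ge-c+c'(1-\rho).
\]
On the other hand, $u(\rho,\phi_1)\le U(\phi_1)$. The radicand in~\eqref{eq:free} is positive at $e^{\imag\phi_1}$, so $\im M_{\lambda_\alpha}(\rho e^{\imag\phi_1})\to0$ and $u_0(\rho,\phi_1)=U_0(\phi_1)+o(1-\rho)$. Thus $(u-u_0)(\rho,\phi_1)\le-c+o(1-\rho)$, a contradiction.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that the theorem fails for some $\varepsilon$. Then there are counterexamples with $n\to\infty$ and $n^{-1}\log|\Cc|\to\infty$. Along a subsequence, $p/n\to\alpha$. If $\alpha=0$, then $\Theta_{p/n}\to\pi/2$ uniformly. Every pair eventually satisfies~\eqref{eq:main}, and~\eqref{eq:plotkin} gives a contradiction.

Let $\alpha>0$. Apply Lemma~\ref{lem:pair} with $J$ tending to infinity sufficiently slowly. We obtain measures $\nu$ and distinct pairs $P,Q$ that satisfy~\eqref{eq:match} for every fixed $j$, and eventually $d_c^2(P,Q)\le\Delta(\Cc)+\varepsilon p$. Along a further subsequence, the empirical distributions of their angles converge weakly to some $\lambda$.

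By~\eqref{eq:moments} and~\eqref{eq:match}, the Taylor coefficients of $m_\nu$ converge to those of $M_\lambda$. Since $|m_\nu(\zeta)|\le(1-|\zeta|)^{-1}$, we get $m_\nu\to M_\lambda$ on the disc. Lemmas~\ref{lem:sign} and~\ref{lem:compare} now give $\lambda([0,\theta])\ge\lambda_\alpha([0,\theta])$ for all $\theta$.

As the codes are counterexamples,~\eqref{eq:main} eventually fails at some index $k=k(n)$. We may assume that $k/p\to t$. Put $\theta^*=\Theta_\alpha(t)+\varepsilon/2$. Then $\theta^*<\pi/2$, and $\theta_k>\theta^*$ for large $n$. Weak convergence gives $\lambda([0,\theta^*))\le t$. But $\lambda([0,\theta^*))\ge\lambda_\alpha([0,\theta^*))>t$, because the density~\eqref{eq:wachter} is positive inside its support. This contradiction completes the proof.\hfill$\blacksquare$

\section{Application to Packing Bounds on Grassmann Manifolds}

Throughout this section $n\to\infty$ and $p/n\to\alpha\in(0,1/2]$.

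\subsection{Optimal Distance at Zero Rate}

A \emph{profile} is a nondecreasing function $\Theta:(0,1]\to[0,\pi/2]$. The profile of a pair is $\Theta_{P,Q}(t)=\theta_{\lceil tp\rceil}(P,Q)$. A \emph{criterion} is a real functional $\Phi$ on profiles that is nondecreasing in the pointwise order and continuous at $\Theta_\alpha$ in $L^2$. Examples are:
\begin{itemize}
\item $\int_0^1f(\Theta(t))\dd t$ with $f$ continuous and nondecreasing. The choices $f(\theta)=\theta^2$, $\sin^s\theta$ and $\log(1+c\sin^2\theta)$ give the geodesic, Schatten and Chernoff distances.
\item The Ky Fan distances $\int_{t_0}^1\sin\Theta(t)\dd t$.
\item A single angle $\Theta(t_0)$ with $0<t_0<1$.
\end{itemize}
The minimum distance of a code is the least value of $\Phi(\Theta_{P,Q})$ over distinct codewords.

\begin{corollary}\label{cor:zero}
Let $\Phi$ be a criterion. If $\delta<\Phi(\Theta_\alpha)$, there is $c>0$ such that codes with minimum distance at least $\delta$ and at least $e^{cn^2}$ elements exist for all large $n$. If $\delta>\Phi(\Theta_\alpha)$, codes with minimum distance at least $\delta$ have at most $e^{O(n)}$ elements. In particular, if $(\log N)/n\to\infty$ and $(\log N)/n^2\to0$, the best minimum distance of $N$ codewords tends to $\Phi(\Theta_\alpha)$.
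\end{corollary}

\begin{IEEEproof}
For large $n$, the pair given by Theorem~\ref{thm:main} has profile at most $\min(\Theta_\alpha+2\varepsilon,\pi/2)$. Monotonicity and continuity of $\Phi$ give the upper bound.

For the lower bound, fix $P$ with an orthonormal basis matrix $S$, and let $\psi(Q)=\|\Theta_{P,Q}-\Theta_\alpha\|_{L^2}$. By Section~II-B, its mean under $\mu$ tends to zero. The cosines and sines of the angles are the singular values of $QS$ and $(I-Q)S$. Mirsky's inequality therefore gives
\[
|\psi(Q)-\psi(Q')|\le\frac{\pi}{2\sqrt p}\,\|Q-Q'\|_F .
\]
Write $Q=UPU^*$ and apply concentration in $U$ (Appendix~\ref{app:tools}). For each $\varepsilon>0$ there is $c>0$ with $\mu(\psi>\varepsilon)\le e^{-cn^2}$ for large $n$. The greedy Gilbert--Varshamov construction then yields at least $e^{cn^2}$ codewords whose pairwise profiles are all within $\varepsilon$ of $\Theta_\alpha$ in $L^2$.
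\end{IEEEproof}

The codes in this proof do not depend on $\Phi$. One sequence of codes is thus asymptotically optimal for all criteria.

The criterion $\Theta(t_0)$ is a noise-tolerant version of the subspace distance over a finite field. Over a fixed finite field, lifted Gabidulin codes~\cite{KK} provide $e^{cn^2}$ subspaces with pairwise intersections of dimension below $t_0p$, for every $t_0>0$. Over $\mathbb{R}$ or $\mathbb{C}$, suppose that two directions count as shared when their angle is below a fixed $\theta$. Then positive rate is possible for $\theta<\Theta_\alpha(t_0)$ and impossible for $\theta>\Theta_\alpha(t_0)$, whatever the construction.

Theorem~\ref{thm:main} also covers unitary constellations. For $n\times n$ unitaries $U$ and $V$, the singular values of $U-V$ are $2\sin\theta_k$, where $\theta_k$ are the angles between their graphs in $\mathbb{C}^{2n}$. So for $K=K(\varepsilon)$ and large $n$, any $e^{Kn}$ unitaries include two whose difference has $k$th smallest singular value at most $2\sin\frac{\pi k}{2n}+\varepsilon$ for every $k$.

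\subsection{Geodesic Distance}

The matrices $x_P=(P-\frac pnI)/\sqrt{p(n-p)/n}$ have unit Frobenius norm, and~\cite{CHS}
\begin{equation}\label{eq:sphere}
d_c^2(P,Q)=\frac{p(n-p)}{n}\big(1-\tr(x_Px_Q)\big).
\end{equation}
In particular, $\Delta(\Cc)\le p(n-p)/n$. Let $\delta_g(N)$ be the largest minimum geodesic distance of $N$ codewords.

\begin{corollary}\label{cor:geo}
As $N\to\infty$,
\[
\frac{\delta_g^2(N)}{p}\longrightarrow
\begin{cases}
(1-\alpha)\pi^2/4,&\text{if }\log N\ll n,\\[2pt]
\int\theta^2\,\lambda_\alpha(\mathrm{d}\theta),&\text{if }n\ll\log N\ll n^2 .
\end{cases}
\]
For $\alpha=1/2$ the two limits are $\pi^2/8$ and $\pi^2/12$.
\end{corollary}

\begin{IEEEproof}
The second case is Corollary~\ref{cor:zero}. In the first, the upper bound follows from~\eqref{eq:plotkin} and $\theta\le\frac\pi2\sin\theta$. For the lower bound, fix a small $\eta>0$. A uniform $p$-subset of the coordinates meets a given one in more than $(p/n+\eta)p$ elements with probability at most $e^{-2\eta^2p}$~\cite{Hoeffding}. Greedy selection gives at least $e^{2\eta^2p}$ coordinate subspaces, any two of which have at least $(1-p/n-\eta)p$ angles equal to $\pi/2$.
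\end{IEEEproof}

These coordinate codes violate~\eqref{eq:main} for small $\varepsilon$. Hence $e^{Kn}$ cannot be replaced by $e^{o(n)}$ in Theorem~\ref{thm:main}.

\subsection{Positive Rates}

The second conclusion of Theorem~\ref{thm:main} turns chordal ball volumes, the subject of~\cite{PWTC}, into upper bounds for other distances.

\begin{corollary}\label{cor:elias}
Let $f$ be continuous, with $f(\theta)-\kappa\sin^2\theta$ nondecreasing for some $\kappa\ge0$. Fix $\varepsilon>0$ and $0\le t<1$, and put $r^2=(1-t)p(n-p)/n$. If all distinct pairs in $\Cc$ satisfy
\[
\frac1p\sum_{k=1}^pf(\theta_k)\ge\int f\dd\lambda_\alpha-\kappa(1-\alpha)t^2+\varepsilon,
\]
then $|\Cc|\le e^{O(n)}/\mu(B(r))$.
\end{corollary}

\begin{IEEEproof}
By averaging, some ball of radius $r$ contains a subcode $\Cc'$ with at least $|\Cc|\,\mu(B(r))$ elements. By~\eqref{eq:sphere}, every average of the $x_P$ over $\Cc'$ has Frobenius norm at least $t$. Hence $\Delta(\Cc')\le(1-t^2)p(n-p)/n$. Suppose $|\Cc'|\ge e^{Kn}$, and take the pair given by Theorem~\ref{thm:main} for $\Cc'$. Up to an error that can be made smaller than $\varepsilon$ by the choice of $K$, for large $n$ this pair satisfies
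\[
\frac1p\sum_kf(\theta_k)\le\int\big(f(\theta)-\kappa\sin^2\theta\big)\lambda_\alpha(\mathrm{d}\theta)+\kappa(1-\alpha)(1-t^2).
\]
The coefficient of $\zeta$ in~\eqref{eq:free} gives $\int\sin^2\theta\,\lambda_\alpha(\mathrm{d}\theta)=1-\alpha$, so the hypothesis is contradicted.
\end{IEEEproof}

The geodesic distance corresponds to $f(\theta)=\theta^2$ and $\kappa=1$.

\section{Conclusion}

Once a Grassmannian code has $e^{Kn}$ elements, some pair in it is essentially no farther apart than a random pair in any principal angle. This solves the packing problem asymptotically for $n\ll\log N\ll n^2$ under all monotone continuous criteria, over the real and the complex field. It also identifies the distance at which the rate vanishes.

Some questions remain. The proof gives no explicit value of $K$, and we do not know whether $K$ can be chosen independently of $\varepsilon$. For the smallest angle and for the product of the sines, Theorem~\ref{thm:main} gives upper bounds, but these distances are not continuous criteria and we have no matching construction. At positive rates, a gap remains between Corollary~\ref{cor:elias} and the Gilbert--Varshamov bound.

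\appendices

\section{Proof of Lemma~\ref{lem:alt}}\label{app:alt}

Let $\gamma$ be the standard complex Gaussian law on $\mathbb{C}^n$, and let $W_2$ be the quadratic Wasserstein distance. Take $v_0,\xi_1,\dots,\xi_\ell$ independent with law $\gamma$, and independent of $(R,R')$. Writing $A_j$ for $A_j(R_j)$, set
\[
v_j=A_jv_{j-1}+(I-A_jA_j^*)^{1/2}\xi_j .
\]
Given $(R,R')$, each $v_j$ has law $\gamma$, and
\begin{equation}\label{eq:chain}
\E[v_0^*v_\ell\mid R,R']=\tr(A_\ell\cdots A_1).
\end{equation}
We show that the $v_j$ are nearly independent when $(R,R')$ is not observed. Define $e_0=0$ and
\[
e_j^2=\E\,W_2^2\big(\mathrm{Law}(v_j\mid v_0,\dots,v_{j-1}),\gamma\big).
\]
Fix $j\ge1$. Put $A=A_j$ and $T=(v_0,\dots,v_{j-2})$, which is empty for $j=1$.

\subsubsection{A Gaussian input}
Let $g,\xi,\xi'$ be independent with law $\gamma$, and independent of $(R_j,T)$. Put
\[
w=Ag+\big(\tfrac12I-AA^*\big)^{1/2}\xi,\qquad y=w+\frac{\xi'}{\sqrt2},\qquad\hat A=\E[A\mid T,g,w].
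\]
Given $(R_j,T)$, the vector $y$ has law $\gamma$ and $w$ has covariance $I/2$.

Each $v_i$ has covariance $I$ and contains fresh noise of covariance at least $\frac34I$. As the Gaussian law maximizes entropy, each step of the chain adds at most $n\log\frac43$ to the information about $(R,R')$. In the same way, $\mathsf{I}(R_j;w\mid T,g)\le n\log2$. Hence $\mathsf{I}(R_j;T,g,w)\le\ell n$. Applying~\eqref{eq:opaque} to the conditional law of $R_j$ and averaging, we get
\begin{equation}\label{eq:hat}
\E\|\hat A\|_F^2\le(\ell+1)\delta n .
\end{equation}

The density $\varphi(y\mid T,g)$ is the average of $(2/\pi)^ne^{-2|y-w|^2}$ over $R_j$ and $\xi$, given $T$. Its logarithmic gradient in $g\in\mathbb{C}^n\cong\mathbb{R}^{2n}$ is
\[
\nabla_g\log\varphi=4\,\E[A^*(y-w)\mid T,g,y]=2\sqrt2\;\E[\hat A^*\xi'\mid T,g,y].
\]
For the second equality, condition first on $(T,g,w,\xi')$. As $\xi'$ is independent of $\hat A$, the gradient has mean square at most $8\,\E\|\hat A\|_F^2$.

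Given $(T,y)$, the density of $g$ with respect to $\gamma$ is proportional to $\varphi(y\mid T,g)$. The logarithmic Sobolev inequality and~\eqref{eq:hat} give $\mathsf{I}(g;y\mid T)\le2(\ell+1)\delta n$. Let $\mathcal{K}(T,v)$ be the law of $y$ given $T$ and $g=v$. Since $y$ has law $\gamma$ given $T$, Talagrand's inequality yields
\begin{equation}\label{eq:step}
\E\,W_2^2\big(\mathcal{K}(T,g),\gamma\big)\le\E\,D\big(\mathcal{K}(T,g)\,\|\,\gamma\big)=\mathsf{I}(g;y\mid T)\le2(\ell+1)\delta n .
\end{equation}

\subsubsection{The actual input}
The likelihood of $(v_0,\dots,v_{j-1})$ is a function of $R$ times a function of $R'$. Because the two variables alternate, the factor involving $R_j$ depends only on $T$. Hence $R_j$ has the same conditional law given $(T,v_{j-1})$ as given $T$. It follows that
\[
\mathrm{Law}(v_j\mid v_0,\dots,v_{j-1})=\mathcal{K}(T,v_{j-1}).
\]
Using the same matrix and the same noise for two inputs shows that
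$W_2(\mathcal{K}(T,v),\mathcal{K}(T,v'))\le|v-v'|/2$. Given $T$, couple $v_{j-1}$ optimally with a vector $g$ of law $\gamma$, so that $\E|v_{j-1}-g|^2=e_{j-1}^2$. By the triangle inequality and~\eqref{eq:step},
\[
e_j\le\tfrac12e_{j-1}+\sqrt{2(\ell+1)\delta n}.
\]
Therefore $e_\ell\le3\sqrt{(\ell+1)\delta n}$.

Finally, couple $v_\ell$ optimally with a vector $g$ of law $\gamma$, given $v_0,\dots,v_{\ell-1}$. This $g$ is independent of $v_0$, so
\[
\E|v_0^*v_\ell|\le\E|v_0^*(v_\ell-g)|+\E|v_0^*g|\le\sqrt n\,e_\ell+\sqrt n .
\]
The lemma follows from~\eqref{eq:chain} and Jensen's inequality.\hfill$\blacksquare$

\section{Standard Results}\label{app:tools}

\subsubsection{Earle--Hamilton theorem~\cite{EH}}
A holomorphic map from the open unit ball of a complex Banach space into a concentric ball of smaller radius has a unique fixed point. Its iterates converge to this point from any starting point.

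\subsubsection{Gaussian inequalities~\cite{Gross,Talagrand}}
The real coordinates of $\gamma$ have variance $1/2$. For a probability measure $\sigma$ with smooth positive density $f$ with respect to $\gamma$, the Talagrand and logarithmic Sobolev inequalities read
\[
W_2^2(\sigma,\gamma)\le D(\sigma\|\gamma)\le\frac14\int|\nabla\log f|^2\dd\sigma .
\]

\subsubsection{Concentration~\cite{Meckes}}
There is an absolute constant $c>0$ such that a function on $\mathrm{SO}(n)$ or $\mathrm{SU}(n)$ that is $L$-Lipschitz in the Frobenius norm exceeds its Haar mean by $t$ with probability at most $2e^{-cnt^2/L^2}$.

\subsubsection{Mirsky's inequality~\cite{Mirsky}}
The Euclidean distance between the vectors of ordered singular values of two matrices is at most the Frobenius norm of their difference.

\end{document}
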